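\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Removing one eigenvalue from the Dirichlet spectrum]{On the removal of a single eigenvalue from the Dirichlet spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yau asked whether two drums whose spectra agree up to finitely many exceptions must be isospectral. We decide the question for the Dirichlet Laplacian in the class of bounded open subsets of $\R^N$. For $N=1$ the answer is yes, even if the exceptions only have density zero. For every $N\geq2$ the answer is no: we construct two sets whose spectra, counted with multiplicity, differ by exactly one eigenvalue. More generally, any sequence $(a_i)$ with $\sum_i a_i^{-N/2}<\infty$ is the difference of two spectra. The sets are countable unions of convex polytopes, and the question remains open for connected domains.
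\end{abstract}

\maketitle

\section{Introduction and main results}

This paper studies whether finitely many Dirichlet eigenvalues of a bounded open set can be recovered from all the others. In \cite[Problem 68]{Yau}, Yau asked whether two plane domains whose spectra coincide apart from finitely many exceptions have identical spectra. He also asked what happens when the exceptions have density zero.

We show that, in every dimension $N\geq2$, there are bounded open sets $\Omega,\Omega'\subset\R^N$ such that
\begin{equation}\label{eq:shift}
\lambda_1(\Omega')<\lambda_1(\Omega)\qquad\text{and}\qquad \lambda_{k+1}(\Omega')=\lambda_k(\Omega)\quad\text{for every }k\geq1.
\end{equation}
The planar example is easy to describe. For every squarefree integer $d\geq1$ take an open square of side $\pi/d$, and place these squares disjointly in a bounded region. To obtain $\Omega$, cut along a diagonal the squares for which $d$ has an even number of prime factors. To obtain $\Omega'$, cut the remaining squares instead. The two spectra are
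\[
\begin{array}{ll}
\Omega:&\phantom{2,\ }5,\ 5,\ 8,\ 10,\ 10,\ 13,\ 13,\ 17,\ 17,\ 18,\ 20,\ 20,\ 20,\ 20,\ \dots\\
\Omega':&2,\ 5,\ 5,\ 8,\ 10,\ 10,\ 13,\ 13,\ 17,\ 17,\ 18,\ 20,\ 20,\ 20,\ 20,\ \dots
\end{array}
\]
Indeed, cutting the square of side $\pi/d$ removes precisely the eigenvalues $2d^2n^2$, $n\geq1$. By M\"obius inversion, the eigenvalues removed in the two cases cancel, with one exception.

Our sets have infinitely many components, and these have corners. We therefore answer Yau's question for bounded open sets, but not for smooth connected domains.

\subsection{Unions of polytopes}

For an open set $\Omega\subset\R^N$ of finite measure, let $\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\cdots$ be the eigenvalues of
\[
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad u\in H^1_0(\Omega),
\]
listed with multiplicity. We write $m_\Omega(\lambda)=\#\{k:\lambda_k(\Omega)=\lambda\}$.

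For $j\geq1$ consider the simplex
\[
S_j=\{x\in\R^j:0<x_1<\cdots<x_j<\pi\}.
\]
Let $\mathcal J_N$ be the finite set of ordered tuples $J=(j_1,\dots,j_r)$ of positive integers with sum $N$. To each $J\in\mathcal J_N$ we associate a convex polytope and an integer,
\begin{equation}\label{eq:PJ}
P_J=S_{j_1}\times\cdots\times S_{j_r}\subset(0,\pi)^N,\qquad c_J=(-1)^{N-r}j_1.
\end{equation}
We call a bounded open set \emph{admissible} if it is a countable union of translated and dilated copies of the polytopes $P_J$ with pairwise disjoint closures. Its \emph{perimeter} is the sum of the perimeters of its components. When $N=2$, the components are squares and right isosceles triangles.

\subsection{Statement of the results}

\begin{Theorem}\label{t:one}
For every $N\geq2$ there are admissible sets $\Omega,\Omega'\subset\R^N$ satisfying \eqref{eq:shift}. If $N\geq3$, they can be chosen with finite perimeter.
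\end{Theorem}

The exceptional eigenvalues can be prescribed, and infinitely many of them can be inserted or removed independently.

\begin{Theorem}\label{t:many}
Let $N\geq2$ and let $(a_i)_{i\in I}$ be a nonempty, finite or countable family of positive numbers with
\begin{equation}\label{eq:sum}
A:=\sum_{i\in I}a_i^{-N/2}<\infty.
\end{equation}
Then there are admissible sets $\Omega_E\subset\R^N$, indexed by the subsets $E\subset I$, such that
\begin{equation}\label{eq:many}
m_{\Omega_E}(\lambda)=m_{\Omega_\emptyset}(\lambda)+\#\{i\in E:a_i=\lambda\}\qquad\text{for every }\lambda>0.
\end{equation}
They all lie in one cube of volume at most $C_NA$, where $C_N$ depends only on $N$.
\end{Theorem}

The exponent $N/2$ in \eqref{eq:sum} cannot be replaced by a larger one. Indeed, \eqref{eq:many} and Weyl's law imply $\#\{i:a_i\leq\lambda\}=O(\lambda^{N/2})$.

One may also interpret ``finitely many exceptions'' index by index. The answer is the same.

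\begin{Corollary}\label{c:index}
For all $N\geq2$ and $k\geq1$ there are admissible sets $\Omega,\Omega'\subset\R^N$ such that $\lambda_k(\Omega)\neq\lambda_k(\Omega')$ and $\lambda_j(\Omega)=\lambda_j(\Omega')$ for every $j\neq k$.
\end{Corollary}

The next two results account for the two restrictions on the dimension in Theorem \ref{t:one}.

\begin{Theorem}\label{t:line}
Let $\Omega,\Omega'\subset\R$ be open sets of finite length such that
\begin{equation}\label{eq:density}
\#\{\lambda\leq\Lambda:m_\Omega(\lambda)\neq m_{\Omega'}(\lambda)\}=o(\Lambda^{1/2})\qquad\text{as }\Lambda\to+\infty.
\end{equation}
Then $\Omega$ and $\Omega'$ have the same number of components of each length. In particular, they are isospectral.
\end{Theorem}

\begin{Proposition}\label{p:plane}
Let $\Omega,\Omega'\subset\R^2$ be admissible sets of finite perimeter. If $m_\Omega(\lambda)=m_{\Omega'}(\lambda)$ for all but finitely many $\lambda$, then $\Omega$ and $\Omega'$ are isospectral.
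\end{Proposition}

In Section \ref{s:prelim} we derive from Newton's identities a linear relation among the spectra of the polytopes $P_J$. Its remainder is the spectrum of an interval. In Section \ref{s:one} we reduce this remainder to a single eigenvalue and prove Theorem \ref{t:one}. Theorem \ref{t:many} and Corollary \ref{c:index} are proved in Section \ref{s:many}, and the two rigidity results in Section \ref{s:rigid}.

\subsection{Motivations and related literature}

Yau's question accompanies the problem of Kac \cite{Kac}, which Gordon, Webb and Wolpert \cite{GWW} answered for polygonal domains. For Sturm--Liouville operators with a potential, the first eigenvalue can be removed by the Darboux transformation \cite{Crum}. Relation \eqref{eq:shift} is a counterpart of this fact in which only the set is allowed to vary.

For Laplacians without a potential, the closest results known to us are positive. They are spectral analogues of the strong multiplicity one theorem, due to Bhagwat and Rajan \cite{BR} for locally symmetric spaces, to Kelmer \cite{Kel} for hyperbolic manifolds, and to Lauret and Miatello \cite{LM} for locally homogeneous spaces of compact type. For finite unions of polygons, a positive answer follows from the heat trace expansion of van den Berg and Srisatkunarajah \cite{BS}; see Remark \ref{r:polygons}. We know of no earlier pair of bounded Euclidean open sets whose Dirichlet spectra differ by a nonzero finite number of eigenvalues.

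The ingredients of the construction are classical. The spectra of crystallographic domains such as $S_j$ are described by B\'erard \cite{Ber}. Chapman \cite{Cha} obtained disconnected isospectral drums from rectangles and right isosceles triangles, and Doyle and Rossetti \cite{DR} use linear relations among the spectra of disconnected orbifolds. Countable unions of dilates of a fixed set were used by Fleckinger-Pell\'e and Vassiliev \cite{FV} and by Lapidus and Pomerance \cite{LP} in connection with the Weyl--Berry conjecture. M\"obius inversion between the lengths and the frequencies of an open subset of $\R$ is standard in the theory of fractal strings \cite{LvF}.

On the line, this inversion cannot isolate a single frequency, since it requires intervals of infinite total length. Our observation is that the spectrum of an interval of length $\ell$ is also a difference of spectra of $N$-dimensional sets of volume $O(\ell^N)$. The total volume then converges.

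\section{Preliminaries and technical lemmas}\label{s:prelim}

We shall use three elementary facts. First, $m_{\rho\Omega}(\lambda)=m_\Omega(\rho^2\lambda)$ for $\rho>0$. Second, if a set $\Omega$ of finite measure is a countable disjoint union of open sets $U_i$, then $H^1_0(\Omega)$ is the Hilbert sum of the spaces $H^1_0(U_i)$. Hence
\begin{equation}\label{eq:add}
m_\Omega(\lambda)=\sum_i m_{U_i}(\lambda),
\end{equation}
where only finitely many terms are nonzero for each $\lambda$. Third, the heat trace
\[
Z_\Omega(t)=\sum_{k\geq1}e^{-t\lambda_k(\Omega)},\qquad t>0,
\]
satisfies $Z_{U\times V}=Z_UZ_V$.

\subsection{A relation among spectra of polytopes}

\begin{Lemma}\label{l:simplex}
The eigenvalues of $S_j$, with multiplicity, are the numbers $n_1^2+\cdots+n_j^2$, where $1\leq n_1<\cdots<n_j$ are integers.
\end{Lemma}

\begin{proof}
The function $\det\big(\sin(n_px_q)\big)_{p,q=1}^j$ is smooth on $\overline{S_j}$ and vanishes on $\partial S_j$. It is therefore a Dirichlet eigenfunction with eigenvalue $n_1^2+\cdots+n_j^2$. These determinants form an orthogonal basis of the subspace of $L^2((0,\pi)^j)$ consisting of the functions that are antisymmetric under permutations of the variables. Restriction to $S_j$ maps this subspace onto $L^2(S_j)$ and is a multiple of an isometry. Hence the restrictions form an orthogonal basis of $L^2(S_j)$.
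\end{proof}

\begin{Lemma}\label{l:relation}
Let $P_J$ and $c_J$ be as in \eqref{eq:PJ}. Then, for every $\lambda>0$,
\begin{equation}\label{eq:relation}
\sum_{J\in\mathcal J_N}c_J\,m_{P_J}(\lambda)=\#\{n\geq1:Nn^2=\lambda\}.
\end{equation}
\end{Lemma}

\begin{proof}
Fix $t>0$ and set $q_n=e^{-tn^2}$. By Lemma \ref{l:simplex},
\[
F(w):=\prod_{n\geq1}(1+q_nw)=1+\sum_{j\geq1}Z_{S_j}(t)\,w^j.
\]
For small $|w|$, logarithmic differentiation of the product gives
\[
\frac{wF'(w)}{F(w)}=\sum_{p\geq1}(-1)^{p-1}\Big(\sum_{n\geq1}q_n^p\Big)w^p.
\]
Expanding $1/F$ as a geometric series, we also have
\[
\frac{wF'(w)}{F(w)}=\Big(\sum_{j\geq1}jZ_{S_j}(t)w^j\Big)\sum_{r\geq1}(-1)^{r-1}\Big(\sum_{j\geq1}Z_{S_j}(t)w^j\Big)^{r-1}.
\]
We compare the coefficients of $w^N$ and obtain
\[
\sum_{n\geq1}e^{-tNn^2}=\sum_{(j_1,\dots,j_r)\in\mathcal J_N}(-1)^{N-r}j_1\,Z_{S_{j_1}}(t)\cdots Z_{S_{j_r}}(t)=\sum_{J\in\mathcal J_N}c_JZ_{P_J}(t).
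\]
Both sides are convergent power series in $e^{-t}$, and they agree for all $t>0$. Equating their coefficients gives \eqref{eq:relation}.
\end{proof}

For $N=2$, with $Q=(0,\pi)^2$ and $T=S_2$, relation \eqref{eq:relation} reads
\begin{equation}\label{eq:square}
m_Q(\lambda)-2m_T(\lambda)=\#\{n\geq1:2n^2=\lambda\}.
\end{equation}

\subsection{Placing the components in a bounded set}

We include the proof of a standard packing fact.

\begin{Lemma}\label{l:pack}
Consider countably many closed cubes in $\R^N$ with edges parallel to the axes and side lengths $s_p$. If $V=\sum_ps_p^N<\infty$, then they have pairwise disjoint translates inside a cube of volume at most $4^NV$.
\end{Lemma}

\begin{proof}
Choose integer powers of two $t_p$ and $L$ such that
\[
s_p<t_p\leq2s_p,\qquad 2V^{1/N}\leq L<4V^{1/N}.
\]
Then $\sum_pt_p^N\leq L^N$. Only finitely many $t_p$ exceed any given positive number, so we may assume $L\geq t_1\geq t_2\geq\cdots$.

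We choose inductively dyadic subcubes $K_p$ of $[0,L]^N$, of side $t_p$, with disjoint interiors. The set $K_1\cup\cdots\cup K_{p-1}$ is a union of dyadic cubes of side $t_p$ and has volume less than $L^N$. Hence some dyadic cube of side $t_p$ is still free, and we call it $K_p$. Finally, we translate the $p$-th given cube into the interior of $K_p$.
\end{proof}

\section{Proof of Theorem \ref{t:one}}\label{s:one}

Let $\mu$ be the M\"obius function. Thus $\mu(d)=(-1)^s$ if $d$ is a product of $s\geq0$ distinct primes, and $\mu(d)=0$ otherwise. We recall that
\begin{equation}\label{eq:mobius}
\sum_{d\mid l}\mu(d)=\begin{cases}1,&l=1,\\0,&l\geq2.\end{cases}
\end{equation}
Let $N\geq2$ and $a>0$. For each squarefree $d\geq1$ and each $J\in\mathcal J_N$, take $|c_J|$ copies of the polytope
\[
P_{a,d,J}=\frac1d\sqrt{\frac Na}\;P_J.
\]
We call all these copies the \emph{$a$-pieces}. An $a$-piece is \emph{positive} or \emph{negative} according to the sign of $\mu(d)c_J$.

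The polytope $P_{a,d,J}$ lies in a cube of side $\pi d^{-1}\sqrt{N/a}$. The total volume of these cubes, over all $a$-pieces, is at most
\begin{equation}\label{eq:volume}
\kappa_N\,a^{-N/2},\qquad\text{where}\quad \kappa_N=\pi^NN^{N/2}\sum_{J\in\mathcal J_N}|c_J|\sum_{d\geq1}d^{-N}.
\end{equation}
The constant $\kappa_N$ is finite because $N\geq2$. By Lemma \ref{l:pack}, the $a$-pieces can be translated into a bounded set so that their closures are pairwise disjoint. Given any such placement, we denote by $R_a^+$ the union of the positive pieces and by $R_a^-$ the union of the negative ones. Both sets are admissible.

\begin{Proposition}\label{p:key}
For every $\lambda>0$,
\begin{equation}\label{eq:key}
m_{R_a^+}(\lambda)-m_{R_a^-}(\lambda)=\begin{cases}1,&\lambda=a,\\0,&\lambda\neq a.\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{eq:bottom}
\lambda_1(R_a^-)\geq\Big(1+\frac3N\Big)a.
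\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{eq:add}, scaling and Lemma \ref{l:relation},
\begin{align*}
m_{R_a^+}(\lambda)-m_{R_a^-}(\lambda)
&=\sum_{d\geq1}\mu(d)\sum_{J\in\mathcal J_N}c_J\,m_{P_J}\Big(\frac{N\lambda}{ad^2}\Big)\\
&=\sum_{d\geq1}\mu(d)\,\#\{n\geq1:a\,d^2n^2=\lambda\}.
\end{align*}
The sums are finite, since $\lambda_1(P_J)\geq N$ and so only the integers $d\leq\sqrt{\lambda/a}$ contribute. If $\sqrt{\lambda/a}$ is not an integer, the last sum vanishes. If $\sqrt{\lambda/a}$ is an integer $l$, the sum equals $\sum_{d\mid l}\mu(d)$. Thus \eqref{eq:key} follows from \eqref{eq:mobius}.

By Lemma \ref{l:simplex}, $\lambda_1(P_J)=N$ for $J=(1,\dots,1)$, and $\lambda_1(P_J)\geq N+3$ for every other $J$. The only piece with $d=1$ and $J=(1,\dots,1)$ is positive. Every other piece with $d=1$ has first eigenvalue at least $(1+3/N)a$, and every piece with $d\geq2$ has first eigenvalue at least $4a$. This proves \eqref{eq:bottom}.
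\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
Fix $a>0$ and set $\Omega=R_a^-$ and $\Omega'=R_a^+$. By \eqref{eq:key}, the spectrum of $\Omega'$ consists of that of $\Omega$ together with one copy of $a$. By \eqref{eq:bottom}, $a<\lambda_1(\Omega)$. This is \eqref{eq:shift}. The perimeter of each set is bounded by a constant times $\sum_{d\geq1}d^{-(N-1)}$, which is finite for $N\geq3$.
\end{proof}

Taking $N=2$ and $a=2$ gives the example of the introduction, up to rigid motions of the components.

\section{Prescribing the exceptional eigenvalues}\label{s:many}

\begin{proof}[Proof of Theorem \ref{t:many}]
Take a separate collection of $a_i$-pieces for each $i\in I$. By \eqref{eq:volume} and \eqref{eq:sum}, all these pieces lie in cubes of total volume at most $\kappa_NA$. By Lemma \ref{l:pack}, we can place them with pairwise disjoint closures in a cube of volume at most $4^N\kappa_NA$.

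Let $R_i^+$ and $R_i^-$ be the unions of the positive and of the negative pieces in the $i$-th collection. For $E\subset I$ set
\[
\Omega_E=\bigcup_{i\in E}R_i^+\ \cup\bigcup_{i\in I\setminus E}R_i^-.
\]
This set is admissible. By \eqref{eq:add} and \eqref{eq:key},
\[
m_{\Omega_E}(\lambda)-m_{\Omega_\emptyset}(\lambda)=\sum_{i\in E}\big(m_{R_i^+}(\lambda)-m_{R_i^-}(\lambda)\big)=\#\{i\in E:a_i=\lambda\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:index}]
Apply the preceding construction with $I=\{1,2\}$, $a_1=N$ and $a_2=N+1$. By \eqref{eq:bottom}, $\lambda_1(\Omega_\emptyset)\geq N+3$. Let $U$ be a union of $k-1$ translates of $(0,\pi)^N$, at positive distance from one another and from all the pieces. The first $k-1$ eigenvalues of $U$ equal $N$, and the others are at least $N+3$.

Set $\Omega=\Omega_{\{1\}}\cup U$ and $\Omega'=\Omega_{\{2\}}\cup U$. Both spectra begin with $k-1$ copies of $N$. Next come $\lambda_k(\Omega)=N$ and $\lambda_k(\Omega')=N+1$. The remaining eigenvalues of either set are those eigenvalues of $\Omega_\emptyset\cup U$ which are at least $N+3$.
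\end{proof}

\section{The rigid cases}\label{s:rigid}

Both rigidity results rest on a sieve argument.

\begin{Lemma}\label{l:sieve}
Let $g:(0,+\infty)\to\R$ be such that $G=\{x:g(x)\neq0\}$ is nonempty and $\sum_{x\in G}1/x<\infty$. Then
\[
\liminf_{Y\to+\infty}\frac1Y\,\#\Big\{y\in(0,Y]:\sum_{n\geq1}g(y/n)\neq0\Big\}>0.
\]
\end{Lemma}

\begin{proof}
The set $G$ meets each interval $(0,Y]$ in finitely many points. Hence the sums are finite and $x_0=\min G$ exists. For each $x\in G\setminus\{x_0\}$ with $x/x_0$ rational, write $x/x_0=u/v$ in lowest terms. Let $\mathcal U$ be the set of numerators $u$ obtained in this way. Since $u\geq x/x_0>1$, we have
\[
1\notin\mathcal U\qquad\text{and}\qquad\sum_{u\in\mathcal U}\frac1u<\infty.
\]
In particular, $\#(\mathcal U\cap[1,X])=o(X)$ as $X\to+\infty$.

Call an integer $l\geq1$ \emph{good} if no element of $\mathcal U$ divides it. If $lx_0/n$ belongs to $G\setminus\{x_0\}$, then the numerator of $l/n$ in lowest terms belongs to $\mathcal U$ and divides $l$. Consequently,
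\[
\sum_{n\geq1}g(lx_0/n)=g(x_0)\neq0\qquad\text{for every good }l.
\]
It remains to show that the good integers have positive lower density.

Choose a finite set $\mathcal U_0\subset\mathcal U$ with $\sum_{u\in\mathcal U\setminus\mathcal U_0}1/u<1/2$, and let $M$ be the product of its elements. At least $X/M-1$ positive integers $l\leq X$ satisfy $l\equiv1\pmod M$, and none of them is divisible by an element of $\mathcal U_0$. A given $u\in\mathcal U\setminus\mathcal U_0$ divides none of them if $u>X$ or $\gcd(u,M)>1$. Otherwise it divides at most $X/(Mu)+1$ of them, by the Chinese remainder theorem. The number of good integers up to $X$ is therefore at least
\[
\frac XM-1-\frac X{2M}-\#(\mathcal U\cap[1,X])=\frac X{2M}-o(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:line}]
Let $g(x)$ be the number of components of $\Omega'$ of length $\pi/x$ minus the corresponding number for $\Omega$. Both sets have finite length, so $\sum_{g(x)\neq0}1/x<\infty$. An interval of length $\pi/x$ has eigenvalues $n^2x^2$, $n\geq1$. Thus
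\[
m_{\Omega'}(y^2)-m_\Omega(y^2)=\sum_{n\geq1}g(y/n)\qquad\text{for every }y>0.
\]
Assumption \eqref{eq:density} and Lemma \ref{l:sieve} now force $g\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:plane}]
Every component of $\Omega$ or $\Omega'$ is a translate of $x^{-1}Q$ or of $x^{-1}T$ for some $x>0$. Let $\mathcal X$ be the set of values of $x$ which occur. Since the perimeters are finite,
\[
\sigma:=\sum_{x\in\mathcal X}\frac1x<\infty.
\]
Let $\alpha(x)$ be the number of translates of $x^{-1}Q$ among the components of $\Omega'$ minus the corresponding number for $\Omega$. Define $\beta(x)$ in the same way with $x^{-1}T$. Setting $f=\alpha+\beta/2$ and $g=-\beta/2$, we obtain from \eqref{eq:square}
\begin{equation}\label{eq:diff}
m_{\Omega'}(\lambda)-m_\Omega(\lambda)=\sum_{x\in\mathcal X}f(x)\,m_Q(\lambda/x^2)+\sum_{x\in\mathcal X}g(x)\,\#\{n\geq1:2n^2x^2=\lambda\}.
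\end{equation}

\smallskip\noindent\textbf{Step 1:} $f\equiv0$.
Suppose not, and let $x_0$ be the smallest point at which $f$ does not vanish. We evaluate \eqref{eq:diff} at $\lambda=x_0^2p$, where $p\leq X$ is a prime congruent to $1$ modulo $4$. By Fermat's two-square theorem $m_Q(p)=2$, so the term $x=x_0$ of the first sum equals $2f(x_0)\neq0$. We count the primes for which some other term is nonzero.

A term of the first sum with $x>x_0$ can be nonzero only if $px_0^2/x^2$ is a positive integer. In that case $x\leq x_0\sqrt X$. Moreover, the numerator of $x^2/x_0^2$ in lowest terms exceeds $1$ and divides $p$, so it equals $p$. Each $x$ thus accounts for at most one prime. The number of primes arising in this way is at most
\[
\#\big(\mathcal X\cap(0,x_0\sqrt X]\big)\leq\sigma x_0\sqrt X.
\]
The second sum has a nonzero term for at most $\sum_{x\in\mathcal X}x_0\sqrt X/x=\sigma x_0\sqrt X$ values $\lambda\leq x_0^2X$.

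Hence \eqref{eq:diff} is nonzero at $x_0^2p$ for all but $O(\sqrt X)$ of the primes considered. By hypothesis it is nonzero at only finitely many points. It follows that only $O(\sqrt X)$ primes $p\leq X$ are congruent to $1$ modulo $4$. This contradicts Dirichlet's theorem that the sum of their reciprocals diverges.

\smallskip\noindent\textbf{Step 2:} $g\equiv0$.
By Step 1 and \eqref{eq:diff},
\[
m_{\Omega'}(2y^2)-m_\Omega(2y^2)=\sum_{n\geq1}g(y/n).
\]
The left-hand side vanishes for all but finitely many $y$, so Lemma \ref{l:sieve} gives $g\equiv0$. Therefore $m_\Omega=m_{\Omega'}$.
\end{proof}

\begin{remark}\label{r:polygons}
A planar counterexample made of polygons, of whatever shapes, needs infinitely many of them. By \cite{BS}, the heat trace of a polygon has the form
\[
b_0t^{-1}+b_1t^{-1/2}+b_2+O(e^{-c/t})\qquad\text{as }t\to0^+,
\]
for some $c>0$. Suppose that the spectra of two finite disjoint unions of polygons differ by finitely many eigenvalues. The difference of their heat traces then has the above form, and it is also a finite sum $\sum_jd_je^{-ta_j}$ with $a_j>0$. This sum is entire in $t$. Hence its coefficients $b_0$ and $b_1$ vanish, and so do all its derivatives of positive order at $t=0$. It is therefore constant. It also tends to zero as $t\to+\infty$, so the two spectra coincide.
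\end{remark}

\end{document}
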